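\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypothesis*}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\mathrm{var}}

\title{A short proof of uniqueness for Fokker-Planck equations\\ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the uniqueness theorem of Belaribi and Russo for the equation $\partial_t z=\Delta(az)$, where $a\geq 0$ is only measurable and may vanish or be unbounded. Both cases of the theorem are obtained under the original hypotheses. We integrate $az$ in time and work at a fixed Fourier frequency. The resulting energy identity has no error term and requires no regularization.
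\end{abstract}

\noindent\textbf{Keywords:} Fokker-Planck; uniqueness; measurable coefficients; degenerate diffusion.

\noindent\textbf{MSC 2020:} 35Q84; 35A02; 35K65; 60J60.

\section{Introduction}

This note has two parts.
\begin{description}
\item[i)] A self-contained proof of the main result of Belaribi and Russo, \cite[Theorem 3.1]{BR}.
\item[ii)] An explicit example showing that its weak continuity assumption cannot be dropped.
\end{description}

We fix $T>0$ and an integer $d\geq1$. Given a Borel function $a:[0,T]\times\R^d\to\R_+$ and a finite measure $z^0$, we consider measure-valued solutions of
\begin{equation}\label{FP}
\left\{
\begin{array}{ccl}
\partial_t z&=&\Delta(az),\quad t\in\,]0,T],\\
z(0,\cdot)&=&z^0.
\end{array}
\right.
\end{equation}
This problem may have several solutions, see \cite[Remark 3.11]{BRR}. For $d=1$ and bounded $a$, Blanchard, R\"ockner and Russo \cite[Theorem 3.8]{BRR} proved that two solutions agree if their difference is square integrable away from $t=0$. The theorem of \cite{BR}, restated below as Theorem \ref{Main}, allows unbounded $a$. It asks for square integrability either up to $t=0$, in any dimension (Hypothesis (B1)), or only away from $t=0$, in dimension one (Hypothesis (B2)). The second case is the one applied in \cite{BR} to the fast diffusion equation.

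The proofs in \cite{BRR,BR} follow the resolvent method of Brezis and Crandall \cite{BC}. One mollifies the difference $z$ of two solutions, differentiates $\|(\varepsilon-\Delta)^{-1/2}z\|^2_{L^2}$ in time, and removes the mollifier. This leaves an error term $2\varepsilon\langle az,(\varepsilon-\Delta)^{-1}z\rangle$. In \cite{BR} it is controlled by Gronwall's lemma under (B1) and by a bound on the resolvent kernel under (B2); in the latter case the behavior at $t=0$ is taken from the proof in \cite{BRR}. A last step recovers $z=0$ from the limit $\varepsilon\to0$.

Among later contributions, \cite{BRS} treats more general degenerate operators and \cite{BLR} treats non-linear equations. In \cite{RR}, which concerns a stochastic version of \eqref{FP}, the choice $\varepsilon=1$ suffices, because $a$ is bounded and $z$ is square integrable up to $t=0$; the mollifier and Gronwall's lemma remain. On the torus, for $a$ bounded above and away from zero, uniqueness in $L^2$ also follows by duality, see \cite{Moussa}.

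Our proof rests on two classical ideas from the theory of the porous medium equation. The first is to use the time primitive of $az$. It goes back to Ole\u{\i}nik, Kalashnikov and Chzhou \cite{OKC}, who take such a primitive as a test function. In its usual form that argument applies to solutions of finite energy, which here would mean $\nabla(az)\in L^2$; see \cite[Chapter 5]{Vazquez}, and \cite{dTEJ} for a comparison with the resolvent method. The second is that the homogeneous $H^{-1}$ distance between two solutions decreases, see \cite{Brezis}. For sufficiently regular solutions of the porous medium equation, the analogue of our identity \eqref{Energy} and the Fourier expression of that distance can be found in \cite{AT}.

What we add is that, in Fourier variables, these ideas apply directly at the regularity of Theorem \ref{Main}. At a fixed frequency the primitive is an absolutely continuous scalar function of time, so its square may be differentiated without any approximation. Plancherel's theorem then settles the case (B1). Under (B2), two immediate bounds on the same function give the behavior at $t=0$. The resolvent, the mollifier, the error term and Gronwall's lemma all disappear, and no result of \cite{BRR,BR} is used. We are not aware of an earlier proof of the theorem along these lines.

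Section \ref{Prelim} fixes the notation. Section \ref{Uniq} contains the theorem and its proof, and Section \ref{Example} the example.

\section{Preliminaries}\label{Prelim}

We write $\mathcal M(\R^d)$ for the space of finite signed Borel measures on $\R^d$ and $\|\cdot\|_{\var}$ for the total variation norm. A map $z:[0,T]\to\mathcal M(\R^d)$ is weakly continuous if $t\mapsto\int\phi(x)z(t,dx)$ is continuous for each bounded continuous $\phi$. The Schwartz space and its dual are $\mathcal S(\R^d)$ and $\mathcal S'(\R^d)$.

The Fourier transform always acts on the space variable. For $\mu\in\mathcal M(\R^d)$ it is given by
\[
\widehat\mu(\xi)=(2\pi)^{-d/2}\int_{\R^d}e^{-ix\cdot\xi}\mu(dx),
\qquad\text{so that}\qquad |\widehat\mu(\xi)|\leq\|\mu\|_{\var}.
\]
It is injective on $\mathcal S'(\R^d)$, turns $\Delta$ into multiplication by $-|\xi|^2$, and is unitary on $L^2(\R^d)$.

If $f\in L^p([0,T]\times\R^d)$ with $p\in\{1,2\}$, we take $\widehat f$ jointly measurable. For $p=1$ it is the Fourier integral, and for $p=2$ it is the limit in $L^2([0,T]\times\R^d)$ of the Fourier integrals over $\{|x|\leq n\}$. In both cases Fubini's theorem shows that $\widehat f(\cdot,\xi)\in L^1([0,T])$ for almost every $\xi$, and that $\int_0^t\widehat f(s,\cdot)ds$ is the Fourier transform of $\int_0^tf(s,\cdot)ds$ for every $t$.

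The notion of solution is that of \cite{BR}.

\begin{definition}\label{DefSol}
A weakly measurable map $z:[0,T]\to\mathcal M(\R^d)$ solves \eqref{FP} in the sense of distributions if, for all $t\in[0,T]$ and $\phi\in\mathcal S(\R^d)$, the integrals below exist and
\begin{equation}\label{Weak}
\int_{\R^d}\phi(x)z(t,dx)=\int_{\R^d}\phi(x)z^0(dx)+\int_0^tds\int_{\R^d}\Delta\phi(x)\,a(s,x)z(s,dx).
\end{equation}
\end{definition}

\section{Uniqueness for the Fokker-Planck equation}\label{Uniq}

\begin{theorem}[{\cite[Theorem 3.1]{BR}}]\label{Main}
Let $a:[0,T]\times\R^d\to\R_+$ be Borel and let $z^0\in\mathcal M(\R^d)$. Let $z_1,z_2:[0,T]\to\mathcal M(\R^d)$ be weakly continuous solutions of \eqref{FP} in the sense of distributions. If $z:=z_1-z_2$ satisfies Hypothesis (B) below, then $z(t,\cdot)=0$ for every $t\in[0,T]$.
\end{theorem}

\begin{hypothesis*}[\textbf{B}]
For almost every $t$, the measure $z(t,\cdot)$ has a density $x\mapsto z(t,x)$, where $(t,x)\mapsto z(t,x)$ belongs to $L^1_{\mathrm{loc}}([0,T]\times\R^d)$. In addition, one of the following holds.
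\begin{description}
\item[(B1)] $z$ and $az$ belong to $L^2([0,T]\times\R^d)$.
\item[(B2)] $d=1$, $az\in L^1([0,T]\times\R)$, and $z$ and $az$ belong to $L^2([t_0,T]\times\R)$ for every $t_0\in\,]0,T]$.
\end{description}
\end{hypothesis*}

\begin{remark}\label{RemVar}
For each $\phi$ in the Banach space of continuous functions vanishing at infinity, $t\mapsto\int\phi(x)z(t,dx)$ is continuous on $[0,T]$, hence bounded. The uniform boundedness principle gives
\[
M:=\sup_{t\in[0,T]}\|z(t,\cdot)\|_{\var}<+\infty.
\]
This bound, which also appears in \cite{BRR,BR}, is our only use of weak continuity. It is needed only under (B2).
\end{remark}

\begin{proof}[Proof of Theorem \ref{Main}]
The function $f:=az$ belongs to $L^2([0,T]\times\R^d)$ or to $L^1([0,T]\times\R^d)$, so we may define
\[
w(t,\xi)=\int_0^t\widehat f(s,\xi)\,ds,
\qquad
g(t)=\int_{\R^d}|\xi|^2|w(t,\xi)|^2d\xi\in[0,+\infty].
\]
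Subtracting the equations \eqref{Weak} for $z_1$ and $z_2$ gives $z(t,\cdot)=\Delta\int_0^tf(s,\cdot)ds$ in $\mathcal S'(\R^d)$. Hence, for every $t\in[0,T]$,
\begin{equation}\label{Fourier}
\widehat z(t,\xi)=-|\xi|^2w(t,\xi)\quad\text{for almost every }\xi.
\end{equation}
It is therefore enough to prove that $g(t)=0$ for every $t\in\,]0,T]$.

Let $t_0\in[0,t]$ be such that $z,f\in L^2([t_0,T]\times\R^d)$. For almost every $\xi$, the function $w(\cdot,\xi)$ is absolutely continuous with derivative $\widehat f(\cdot,\xi)$, so
\[
|\xi|^2|w(t,\xi)|^2=|\xi|^2|w(t_0,\xi)|^2+2\operatorname{Re}\int_{t_0}^t|\xi|^2w(s,\xi)\,\overline{\widehat f(s,\xi)}\,ds.
\]
By \eqref{Fourier} the last integrand is $-\widehat z\,\overline{\widehat f}$, a product of two functions in $L^2([t_0,T]\times\R^d)$. We integrate in $\xi$. The theorems of Fubini and Plancherel give, in $[0,+\infty]$,
\begin{equation}\label{Energy}
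g(t)=g(t_0)-2\int_{t_0}^tds\int_{\R^d}a(s,x)z(s,x)^2dx\ \leq\ g(t_0).
\end{equation}

Under \textbf{(B1)} we take $t_0=0$ and obtain $g(t)\leq g(0)=0$.

Under \textbf{(B2)} any $t_0\in\,]0,t]$ is allowed. Set $L(t_0)=\|f\|_{L^1([0,t_0]\times\R)}$. We have $|w(t_0,\xi)|\leq L(t_0)$ by the definition of $w$, and $|w(t_0,\xi)|\leq M/\xi^2$ by \eqref{Fourier} and Remark \ref{RemVar}. Thus
\begin{equation}\label{Initial}
g(t)\leq g(t_0)\leq\int_\R\min\Big(L(t_0)^2\xi^2,\frac{M^2}{\xi^2}\Big)d\xi=\frac83\,M^{3/2}L(t_0)^{1/2}.
\end{equation}
Since $f$ is integrable, $L(t_0)\to0$ as $t_0\to0$. So $g(t)=0$.
\end{proof}

\begin{remark}
The integral in \eqref{Initial} is computed by cutting it at $\xi^2=M/L(t_0)$; it vanishes if $L(t_0)=0$. This is the usual splitting into low and high frequencies, as in the proof of Nash's inequality. It is the only step which requires $d=1$, through the integrability of $|\xi|^{-2}$ at infinity.
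\end{remark}

\section{An example concerning weak continuity}\label{Example}

The proof of Theorem \ref{Main} is complete, and under (B1) it did not use weak continuity. We now show that under (B2) this assumption cannot be removed for signed solutions.

\begin{proposition}\label{PropEx}
Let $d=1$. Set $a(0,\cdot)=0$, $z(0,\cdot)=0$ and, for $t\in\,]0,T]$,
\[
a(t,x)=\frac{t^4+x^2}{2t},\qquad z(t,x)=\frac{2t^3(3x^2-t^4)}{(t^4+x^2)^3}.
\]
Then $z_1(t,dx)=z(t,x)dx$ and $z_2=0$ are distinct solutions of \eqref{FP} with $z^0=0$, in the sense of Definition \ref{DefSol}, and their difference satisfies (B2).
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PropEx}]
For $t>0$ let $v(t,x)=t^3/(t^4+x^2)$. Differentiation gives $\partial^2_{xx}v=z$ and $\partial_tv=az$. In the variable $y=x/t^2$ we have
\[
v=\frac1t\,\frac1{1+y^2},\qquad
az=\frac1{t^2}\,\frac{3y^2-1}{(1+y^2)^2},\qquad
z=\frac2{t^5}\,\frac{3y^2-1}{(1+y^2)^3}.
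\]
So there are finite constants $c_1,c_2>0$ such that
\[
\|v(t,\cdot)\|_{L^1}=\pi t,\qquad \|(az)(t,\cdot)\|_{L^1}=c_1,\qquad \|z(t,\cdot)\|_{L^1}=c_2t^{-3}.
\]
Moreover $z$ and $az$ are bounded on $[t_0,T]\times\R$ for each $t_0>0$. Hence (B2) holds. For $\phi\in\mathcal S(\R)$ and $0<t_0<t$,
\[
\int_\R\phi(x)z(t,x)dx=\int_\R\phi''(x)v(t,x)dx
=\int_\R\phi''(x)v(t_0,x)dx+\int_{t_0}^tds\int_\R\phi''(x)(az)(s,x)dx.
\]
Letting $t_0\to0$ yields \eqref{Weak} with $z^0=0$.
\end{proof}

\end{document}
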